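\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\rd}{{\rm d}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Eg}{E_{\rm gs}}
\newcommand{\cut}{{\rm cut}}
\newcommand{\ind}{{\mathbf 1}}

\begin{document}

\title{Lieb-Robinson Bounds for Strongly Anharmonic\\[5pt] Lattice Systems at Finite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
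\maketitle

\begin{abstract}
We prove that locally stable oscillator lattices with polynomial interactions of any degree, including Fermi-Pasta-Ulam-Tsingou chains, have a strictly linear light cone at every finite energy $E$ above the ground state. The bounds are uniform in the volume and require no spectral gap. For degree $2m$ the velocity is $O(E^{(m-1)/(2m)})$, and this exponent is optimal. The proof constructs a Hamiltonian with bounded quasi-local interactions that agrees exactly with the given one up to energy $E$.
\end{abstract}

\section{Introduction}

The standard model of a vibrating crystal is a lattice of particles joined by non-linear springs,
\begin{equation}\label{eq:intro}
H=\sum_x \big(p_x^2+V_x(q_x)\big)+\sum_{|x-y|=1}V_{xy}(q_x-q_y),
\end{equation}
with polynomial potentials. Without the on-site potential, and with a quartic $V_{xy}$, this is the Fermi-Pasta-Ulam-Tsingou (FPUT) model. With a quartic $V_x$ and harmonic springs it is the lattice $\phi^4$ model. A basic question about its dynamics is whether disturbances travel at a finite speed.

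For spin systems the answer is the theorem of Lieb and Robinson \cite{LR}. If $A$ and $B$ are supported in $X$ and $Y$, the Heisenberg evolution $\tau_t$ satisfies
\begin{equation}\label{eq:LR}
\|[\tau_t(A),B]\|\le C\|A\|\|B\|\min(|X|,|Y|)\,e^{v|t|-d(X,Y)},
\end{equation}
with $v$ proportional to the norm of the interaction terms. Nachtergaele, Raz, Schlein, and Sims \cite{NRSS} proved a bound of this type for Weyl operators in harmonic lattices with bounded anharmonic perturbations. No non-quadratic polynomial satisfies their hypothesis.

For non-linear springs there are two obstacles. The first is that a stretched spring is stiffer, and classical chains carry supersonic solitary waves \cite{FW}. The velocity must therefore depend on the available energy. The second is present even in the ground state. Among the oscillators that a signal passes over a distance $d$, some will be found with amplitudes as large as a power of $\log d$. Cutting off the potentials at a fixed height produces a small error per site and per unit time, and these errors accumulate. Letting the cutoff grow controls the errors but gives a velocity that diverges with time.

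We show that the second obstacle can be removed. Our main result, stated in Section~\ref{sec:results}, is that for every $E$ there is a Hamiltonian $\widetilde H$ with bounded, rapidly decaying interactions such that
\[
\widetilde HP_E=HP_E ,
\]
where $P_E$ projects onto the states with energy at most $E$ above the ground state. Since this identity is exact, the two evolutions agree on these states for all times. Moreover, $\widetilde H$ has a linear light cone in operator norm, with velocity $CE^{(m-1)/(2m)}$ for potentials of degree at most $2m$. One consequence is that, in a ground state $\Omega$, Weyl operators satisfy
\begin{equation}\label{eq:introweyl}
\big\|[\tau_t(W(f)),W(g)]\,\Omega\big\|\le C\exp\Big[-\Big(\frac{d(X,Y)}{1+|t|}\Big)^{\theta}\Big]
\end{equation}
for some $\theta>0$, at all times and uniformly in the volume. We assume neither weak anharmonicity, nor translation invariance, nor a gap. We do need that a large local deformation costs energy. We verify this for arbitrary open FPUT chains and, in every dimension, for even uniformly convex potentials and for arbitrary potentials whose on-site part has the higher degree.

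Section~\ref{sec:energy} contains the local energy estimates. In Section~\ref{sec:reduction} we construct $\widetilde H$. The central step is Lemma~\ref{lem:key}: a local operator that is small on low-energy states can be split into a part that is small in norm and a part, local on a larger scale, that is much smaller still on low-energy states. Repeating this splitting over all scales removes the cutoff error entirely. The light cone of $\widetilde H$ is established in Section~\ref{sec:cone}, and Section~\ref{sec:sharp} shows that the exponent of $E$ in the velocity cannot be lowered. Further observables and the decay of correlations are treated in Section~\ref{sec:disc}.

For classical anharmonic crystals in equilibrium, propagation bounds go back to \cite{MPPT}. Light cones of radius $t\log^\alpha t$ were obtained in \cite{BCDM}, and in \cite{BM} for non-linear springs. In the quantum case, bounded anharmonicities were studied further in \cite{NSSSZ,ALN}. The closest works to ours are two recent papers on harmonically coupled oscillators. Lemm and Siebert \cite{LS} obtain a radius of almost $t^3$ for the $\phi^4$ model. Shang, Kim, and Kuwahara \cite{SKK} treat polynomial on-site potentials. In the quartic case they obtain the radius $t^3$ in general, and $t\log^2t$ for a class of stationary states that includes ground states. Both papers allow states of extensive energy, which we do not. At finite excitation energy we remove the logarithm, and we also allow anharmonic couplings. For Bose-Hubbard models, where the particle number is conserved, see \cite{KS2,YL,FLS,KVS}. Truncations that approximate a Hamiltonian at low energy appear in \cite{AKL,KK}. We are not aware of an earlier reduction to bounded quasi-local interactions that is both exact and uniform in the volume.

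\section{Lieb-Robinson Bounds at Finite Energy}\label{sec:results}

Let $\Lambda$ be a finite subset of $\bZ^\nu$ or a $\nu$-dimensional discrete torus, with the $\ell^1$ distance $d$. The Hilbert space is $L^2(\bR^\Lambda)$, and $p_x=-i\partial/\partial q_x$. We write $\cA_X$ for the bounded operators supported in $X\subset\Lambda$, $X(R)$ for the set of sites within distance $R$ of $X$, and $\cA_{x,R}=\cA_{\{x\}(R)}$. A ball of radius $R$ contains at most $(2R+1)^\nu$ sites.

Fix a collection of \emph{bonds}. A bond is either a site $b=\{x\}$, with $r_b=q_x$, or a pair of nearest neighbors $b=\{x,y\}$, with $r_b=q_x-q_y$ for a fixed orientation. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{x\in\Lambda}p_x^2+\sum_bV_b(r_b).
\end{equation}
We set
\[
\tau_t(A)=e^{itH}Ae^{-itH},\qquad \Eg=\inf\operatorname{spec}H,\qquad K=H-\Eg,\qquad P_E=\ind(K\le E),
\]
and make two assumptions.

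\medskip
\noindent (A1) Each $V_b$ is a real polynomial of degree $2m_b$, with $1\le m_b\le m$. Its coefficients are at most $c_0$ in modulus, and its leading coefficient is at least $1/c_0$.

\medskip
\noindent (A2) (Local stability.) For every bond, $r_b^{2m_b}\le c_1(K+1)$ as quadratic forms.

\medskip
Unless indicated otherwise, constants depend only on $\nu,m,c_0,c_1$, and ``large'' means larger than such a constant. In particular, nothing depends on $\Lambda$. The following lemma is proved in Section~\ref{sec:stab}.

\begin{lemma}\label{lem:examples}
Assume (A1). Then (A2) holds, with $c_1$ depending only on $\nu,m,c_0$, in each of the following cases.
\begin{itemize}
\item[a)] Every site is a bond, and $m_{\{x,y\}}<\min(m_{\{x\}},m_{\{y\}})$ for every two-site bond.
\item[b)] $\Lambda$ is an interval in $\bZ$, and the bonds are its nearest-neighbor pairs.
\item[c)] Every $V_b$ is even and satisfies $V_b''\ge1/c_0$.
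\end{itemize}
\end{lemma}

Case a) includes the $\phi^4$ model at all values of its parameters. Case b) includes the FPUT chain with cubic and quartic terms. Case c) includes the $\beta$-FPUT lattice in any dimension, with or without pinning. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). There are constants $C$ and $\zeta=\zeta(\nu,m)>0$ such that, for every $E\ge1$, there exists a Hamiltonian
\[
\widetilde H=\sum_xp_x^2+\sum_x\sum_{R=1}^\infty\widetilde\Phi(x,R),\qquad \widetilde\Phi(x,R)=\widetilde\Phi(x,R)^*\in\cA_{x,R},
\]
with $\|\widetilde\Phi(x,1)\|\le CE$ and $\|\widetilde\Phi(x,R)\|\le e^{-R^\zeta}$ for $R\ge2$, whose dynamics $\widetilde\tau_t$ has the following properties.

\smallskip
\noindent i) $\widetilde HP_E=HP_E$. Hence, for all $t\in\bR$ and all bounded $A$,
\begin{equation}\label{eq:exact}
e^{-it\widetilde H}P_E=e^{-itH}P_E,\qquad P_E\widetilde\tau_t(A)P_E=P_E\tau_t(A)P_E .
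\end{equation}

\noindent ii) Put
\begin{equation}\label{eq:v}
v(E)=C\,E^{\frac{m-1}{2m}} .
\end{equation}
If $A\in\cA_X$, $B\in\cA_Y$, and $d(X,Y)\ge v(E)|t|$, then
\begin{equation}\label{eq:comm}
\|[\widetilde\tau_t(A),B]\|\le CE^2\,\|A\|\|B\|\min(|X|,|Y|)\,e^{-d(X,Y)^\zeta}.
\end{equation}
For each $R\ge v(E)|t|$ there is $A_R\in\cA_{X(R)}$, with $\|A_R\|\le\|A\|$, such that
\begin{equation}\label{eq:approx}
\|P_E(\tau_t(A)-A_R)P_E\|\le\|\widetilde\tau_t(A)-A_R\|\le CE^2\,\|A\|\,|X|\,e^{-R^\zeta}.
\end{equation}
\end{theorem}

Two corollaries concern the original dynamics alone. The first requires only a finite mean excitation energy.

\begin{corollary}\label{cor:states}
For every $A\in\cA_X$, $t\in\bR$, and $R>0$ there is $A_R\in\cA_{X(R)}$ such that, for all normal states $\omega$,
\[
|\omega(\tau_t(A))-\omega(A_R)|\le C\|A\|\big(|X|+\omega(K)^{1/2}\big)\,\frac{1+|t|}{R}.
\]
\end{corollary}

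The second is a counterpart of \cite[Theorem 4.1]{NRSS} for the Weyl operators
\[
W(f)=\exp\Big(i\sum_x(q_x\operatorname{Re}f_x+p_x\operatorname{Im}f_x)\Big).
\]

\begin{corollary}\label{cor:weyl}
There is $\theta=\theta(\nu,m)\in(0,1)$ with the following property. Let $n\ge1$, and let $f,g$ be supported in $X,Y$, with $|X|,|Y|,\|f\|_\infty,\|g\|_\infty\le n$. Then, for all $t\in\bR$,
\[
\big\|[\tau_t(W(f)),W(g)]\,P_n\big\|\le C_n\exp\Big[-\Big(\frac{d(X,Y)}{1+|t|}\Big)^\theta\Big],
\]
where $C_n$ also depends on $n$. Moreover, for each $R>0$ there is $A_R\in\cA_{X(R)}$ for which $\|(\tau_t(W(f))-A_R)P_n\|$ obeys the same bound with $R$ in place of $d(X,Y)$.
\end{corollary}

\begin{remark}
i) The number $E$ bounds the total energy above the ground state. The zero-point energy is extensive, and the operators $r_b$ have unbounded distributions in every non-zero vector of $\Ran P_E$.

ii) A Weyl operator creates arbitrarily high energies with small probability. This is why Corollary~\ref{cor:weyl} is phrased in terms of $d/(1+|t|)$: at each fixed accuracy the light cone is linear. For observables with bounded energy transfer, one velocity works for all accuracies; see Section~\ref{sec:other}.
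\end{remark}

Theorem~\ref{thm:main} follows from two propositions. Fix $\chi\in C_c^\infty(\bR)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. With a constant $C_2\ge1$ to be chosen, let
\begin{equation}\label{eq:cut}
U_b(r)=V_b(r)\chi(r/\rho_b),\qquad \rho_b^{2m_b}=C_2E,\qquad H^\cut=\sum_xp_x^2+\sum_bU_b(r_b).
\end{equation}

\begin{proposition}\label{prop:reduction}
There are a constant $C_2$ and an integer $\sigma=\sigma(\nu,m)\ge8$ such that the following holds for large $E$. Let $\ell_0=\lceil\sqrt E\,\rceil$, $\ell_{k+1}=\ell_k^\sigma$, and $\eta=1/(2\sigma^3)$. There is an operator
\begin{equation}\label{eq:Htilde}
\widetilde H=H^\cut+\sum_{k\ge3}\sum_xT_{x,k},\qquad T_{x,k}=T_{x,k}^*\in\cA_{x,\ell_k},\qquad\|T_{x,k}\|\le e^{-\ell_k^\eta},
\end{equation}
such that $\widetilde HP_E=HP_E$.
\end{proposition}

\begin{proposition}\label{prop:cone}
For large $E$, every Hamiltonian of the form (\ref{eq:Htilde}) satisfies (\ref{eq:comm}) and the second inequality of (\ref{eq:approx}), with $\zeta=\eta/4$.
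\end{proposition}

We also need to know how much energy a smooth observable can create. We call the operators $p_x$ and $r_b$ \emph{letters}, and their products \emph{words}. An operator $A\in\cA_X$ is \emph{$L$-smooth} if $|X|\le L$ and
\[
\|\ad_{Z_1}\cdots\ad_{Z_j}(A)\|\le L^j\qquad\text{for all $j\ge0$ and all letters $Z_1,\dots,Z_j$}.
\]
Here $i\ad_Z(A)=i[Z,A]$ is the strong derivative of $e^{isZ}Ae^{-isZ}$ at $s=0$, and its existence is part of the definition. The symbol $L$ always denotes an integer.

\begin{lemma}\label{lem:leak}
If $L$ is large and $A$ is $L$-smooth, then $\|(1-P_{L^{2m+2}})AP_L\|\le e^{-L}$.
\end{lemma}

The propositions are proved in Sections~\ref{sec:reduction} and \ref{sec:cone}, and the lemma in Section~\ref{sec:leak}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat large $E$, since the identity $\widetilde HP_E=HP_E$ persists when $P_E$ is replaced by a smaller spectral projection. Take $\widetilde H$ from Proposition~\ref{prop:reduction}. Both Hamiltonians leave $\Ran P_E$ invariant and restrict to the same bounded operator there. This gives (\ref{eq:exact}), and with it the first inequality of (\ref{eq:approx}). The rest is Proposition~\ref{prop:cone}.
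\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:states}]
We may assume that $u=R/(1+|t|)$ is large, as otherwise $A_R=0$ will do. Choose $E=(u/C)^2$ with $C$ from (\ref{eq:v}), so that $v(E)\le u$. The operator $\Delta=\tau_t(A)-\widetilde\tau_t(A)$ satisfies $P_E\Delta P_E=0$. Therefore
\[
|\omega(\Delta)|\le4\|A\|\,\omega(1-P_E)^{1/2}\le4\|A\|(\omega(K)/E)^{1/2}.
\]
Now use (\ref{eq:approx}) and $E^2e^{-R^\zeta}\le Cu^4e^{-u^\zeta}\le C/u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weyl}]
Let $u=d(X,Y)/(1+|t|)$, which we may take large depending on $n$. Put
\[
L=\lfloor u^{1/(2m+2)^2}\rfloor,\qquad E'=L^{2m+2},\qquad E=(E')^{2m+2}\le u .
\]
Then $v(E)\le u$. The commutator of $W(f)$ with a letter is $W(f)$ times a number of modulus at most $2n$. Hence $W(f)$ and $W(g)$ are $L$-smooth, and so also $E'$-smooth. For $\Delta=\tau_t(W(f))-\widetilde\tau_t(W(f))$, (\ref{eq:exact}) and Lemma~\ref{lem:leak} give
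\[
\|\Delta P_{E'}\|=\|(e^{itH}-e^{it\widetilde H})W(f)P_{E'}\|\le2\|(1-P_E)W(f)P_{E'}\|\le2e^{-L}.
\]
Since $\|(1-P_{E'})W(g)P_L\|\le e^{-L}$ and $\|\Delta\|\le2$, we get $\|[\Delta,W(g)]P_L\|\le6e^{-L}$. By (\ref{eq:comm}), the commutator of $\widetilde\tau_t(W(f))$ with $W(g)$ has norm at most $Cnu^2e^{-u^\zeta}$. Any $\theta<\min(\zeta,(2m+2)^{-2})$ is thus admissible. For the last assertion, take $u=R/(1+|t|)$ and combine the bound on $\Delta P_{E'}$ with (\ref{eq:approx}).
\end{proof}

\section{Local Energy Estimates}\label{sec:energy}

We first fix a domain. Let $\cD$ be the space of $\psi$ such that $M\psi\in L^2$, in the sense of distributions, for every word $M$, including the empty one. Since $H$ is essentially self-adjoint on $C_c^\infty$, the space $\cD$ lies in its domain, and $H\cD\subset\cD$.

Let $\cN\subset\bR^\Lambda$ be the common kernel of the linear forms $r_b$. Then $H$ is the sum of the free Hamiltonian on $\cN$ and a Schr\"odinger operator on $\cN^\perp$ with a confining polynomial potential. The latter has discrete spectrum, Schwartz eigenfunctions, and lowest eigenvalue $\Eg$. Every vector in $\Ran P_E$ is a finite sum of products of such an eigenfunction with a function on $\cN$ whose Fourier transform has compact support. Thus $\Ran P_E\subset\cD$. The computations of this section take place in $\cD$.

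\subsection{Local Stability. Proof of Lemma~\ref{lem:examples}}\label{sec:stab}

Fix a site $x$ and a bond $b_0\ni x$. For $b\ni x$ let $\bar r_b=r_b\pm r_{b_0}$, with the sign for which $q_x$ drops out. Let $H^x$ be the sum of the terms of $H$ that do not involve $x$. We test $H\ge\Eg$ on $\varphi(r_{b_0})\phi$, where $\varphi$ is a fixed real normalized Gaussian and $\phi$ is a function of the variables $q_y$, $y\ne x$. The cross terms in the kinetic energy vanish because $\int\varphi\varphi'=0$. We obtain $\Eg\le H^x+C+C\sum_{b\ni x}\bar r_b^{\,2m_b}$, and hence
\begin{equation}\label{eq:reset}
p_x^2+\sum_{b\ni x}r_b^{2m_b}\le C\Big(K+1+\sum_{b\ni x}\bar r_b^{\,2m_b}\Big).
\end{equation}
Only (A1) was used here.

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
a) Take $b_0=\{x\}$, so that $\bar r_b=\pm q_y$ for $b=\{x,y\}$. For a unit vector in the form domain of $H$, let $s_x$ be the expectation of $\sum_{b\ni x}r_b^{2m_b}$. By (\ref{eq:reset}), the condition on the degrees, and Young's inequality,
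\[
s_x\le C\langle K+1\rangle+\tfrac12\max_ys_y .
\]
Take the maximum over $x$.

b) Write $H=H_-+V_b(r_b)+H_+$, where $H_\pm$ describe the chains on the two sides of $b$. The bottom of the spectrum of a chain is the minimum of its quadratic form on normalized functions of its bond variables. Let $E_\pm$ be these minima and $\psi_\pm$ the minimizers. The trial function $\psi_-\varphi(r_b)\psi_+$ gives $\Eg\le E_-+E_++C$, again because $\int\varphi\varphi'=0$. Hence $V_b(r_b)\le H-E_--E_+\le K+C$.

c) Let $\Omega'$ be the ground state of $H'=H-\frac12V_b(r_b)$ on $\cN^\perp$, with energy $E'$. The potential of $H'$ is an even convex function plus the quadratic form $q\cdot Jq=(4c_0)^{-1}\sum_{b'}r_{b'}^2$. Consequently $\Omega'$ is $\exp(-q\cdot J^{1/2}q/2)$ times an even log-concave function. This follows from the Trotter formula, since the Ornstein-Uhlenbeck semigroup preserves log-concavity by Pr\'ekopa's theorem.

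By \cite[Theorem 5.1]{BL}, a log-concave factor in a Gaussian measure does not increase the centered absolute moments, of order at least one, of a linear form. Write $r_b=e\cdot q$. Its mean vanishes by symmetry, and its Gaussian variance is
\[
\tfrac12\,e\cdot J^{-1/2}e\le\tfrac12|e|\,(e\cdot J^{-1}e)^{1/2}\le\sqrt{2c_0}.
\]
Thus $\langle\Omega',V_b(r_b)\Omega'\rangle\le C$, which gives $\Eg\le E'+C$. Finally, $\frac12V_b(r_b)\le H-E'\le K+C$.
\end{proof}

From now on we assume (A1) and (A2). Choosing $b_0$ in (\ref{eq:reset}) to have maximal degree among the bonds containing $x$, we find
\begin{equation}\label{eq:kinetic}
p_x^2\le C(K+1).
\end{equation}
If $x$ lies in no bond, this is obvious.

\subsection{Higher Moments}

Give $p_x$ the weight $1$ and $r_b$ the weight $1/m_b$. The weight $w(M)$ of a word is the sum of the weights of its letters. The same counting is used for a single quartic oscillator in \cite{LS,SKK}.

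\begin{lemma}\label{lem:moments}
There is a constant $C_1\ge1$ such that, for all $E\ge1$, all integers $N\ge1$, and all words with $w(M)\le N$,
\[
\|MP_E\|\le\lambda^{w(M)},\qquad\lambda=C_1(\sqrt E+N).
\]
\end{lemma}

\begin{proof}
Let $\psi\in\Ran P_E$ be a unit vector. Put $F=r_b^{jm_b}$ and $a_j=\max(1,\|FP_E\|)$. Since $K\psi\in\Ran P_E$, and by H\"older's inequality for the gradient term,
\[
\langle F\psi,KF\psi\rangle=\operatorname{Re}\langle F\psi,FK\psi\rangle+\big\||\nabla F|\psi\big\|^2\le(E+2m^2j^2)a_j^2 .
\]
Then (A2) gives $a_{j+1}\le C(\sqrt E+j)a_j$, so $a_N\le\lambda^N$. For a word $M=r_{b_1}\cdots r_{b_k}$ of weight at most $N$, H\"older's inequality now yields
\[
\|M\psi\|\le\prod_i\big\|r_{b_i}^{Nm_{b_i}}\psi\big\|^{1/(Nm_{b_i})}\le\lambda^{w(M)}.
\]

For words containing a momentum we use induction on $w=w(M)$, which takes finitely many values. Moving the leftmost momentum to the front, we write $M$ as $p_xM'$ plus at most $mN$ words of weight at most $w-1$, with coefficients of modulus one. These extra words contribute at most $mN\lambda^{w-1}\le\lambda^w/2$.

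Commuting a letter with $H$ raises its weight by at most $1-1/m$. Therefore $[H,M']$ is a linear combination of words of weight at most $w-1/m$, whose coefficients have total modulus at most $CN$. By (\ref{eq:kinetic}) and the induction hypothesis,
\[
\|p_xM'\psi\|^2\le C\|M'\psi\|\,\|(K+1)M'\psi\|\le C\lambda^{w-1}\big(E\lambda^{w-1}+N\lambda^w\big)\le\lambda^{2w}/4,
\]
provided $C_1$ is large enough.
\end{proof}

In particular, $\|Z^LP_L\|\le(2C_1L)^L$ for every letter $Z$. For large $L$ and $0\le j\le2m$ it follows that
\begin{equation}\label{eq:tail}
\|Z^j\,\ind(|Z|>L^2)P_L\|\le L^{4m}(2C_1/L)^L\le e^{-3L}.
\end{equation}

\subsection{Smooth Observables. Proof of Lemma~\ref{lem:leak}}\label{sec:leak}

The iterated commutators of $A$ with letters belong to $\cA_X$ and preserve $\cD$. Let $\psi\in\Ran P_L$ be a unit vector. We claim that, for $n\le L$, the vector $K^nA\psi$ is a linear combination of vectors $A_jMK^i\psi$, with coefficients of total modulus at most $(CL)^n$. Here $A_j$ is a $j$-fold commutator of $A$ with letters, $M$ is a word of length $|M|$, and $j+|M|+i\le2mn$.

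The claim follows by induction from
\[
KA_jMK^i\psi=A_jMK^{i+1}\psi+A_j[H,M]K^i\psi+[H,A_j]MK^i\psi .
\]
In the last term, at most $CL$ terms of $H$ contribute. Each is a polynomial in one letter, and
\[
[Z^k,A_j]=\sum_{l=1}^k\binom kl\ad_Z^l(A_j)\,Z^{k-l}.
\]

By Lemma~\ref{lem:moments} with $N=2mL$, each of the vectors has norm at most $(CL)^{2mL}$. Thus $\|K^LAP_L\|\le(CL)^{(2m+1)L}$, and
\[
\|(1-P_{L^{2m+2}})AP_L\|\le L^{-(2m+2)L}(CL)^{(2m+1)L}\le e^{-L}
\]
for large $L$. \qed

\section{Reduction to Bounded Interactions}\label{sec:reduction}

In this section we prove Proposition~\ref{prop:reduction}. The main step is the following lemma.

\begin{lemma}\label{lem:key}
There is an integer $\sigma=\sigma(\nu,m)\ge8m$ with the following property. Let $L$ be large, $1\le E\le L-1$, and $\epsilon\ge e^{-L}$. Suppose that $S=S^*\in\cA_{x,L}$ satisfies
\[
\|S\|\le1,\qquad\|SP_{E+1/L}\|\le\epsilon .
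\]
Then there is an orthogonal projection $Q\in\cA_{x,L^\sigma}$ such that
\[
\|QP_E\|\le e^{-L},\qquad\|S(1-Q)\|\le L^\sigma\epsilon^{1/4}.
\]
\end{lemma}

The second conclusion holds in operator norm, with no restriction on the energy. We will use the lemma with $e^{-L}$ far smaller than $\epsilon$. Its proof is given in Section~\ref{sec:key}. By iterating it, we can turn approximate local representations into an exact one.

\begin{lemma}\label{lem:iterate}
Let $\ell_0$ be a large integer, $\ell_{k+1}=\ell_k^\sigma$, $\eta=1/(2\sigma^3)$, and $1\le E\le\ell_1-2$. Let $O$ be an operator defined on $\Ran P_{E+1}$. Suppose that for each $k\ge1$ there is $O_k=O_k^*\in\cA_{x,\ell_k}$ with
\begin{equation}\label{eq:Ok}
\|O_k\|\le\ell_k,\qquad\|(O-O_k)P_{E+1}\|\le e^{-\ell_{k-1}}.
\end{equation}
Then there are $T_k=T_k^*\in\cA_{x,\ell_k}$, $k\ge3$, with $\|T_k\|\le e^{-2\ell_k^\eta}$ and
\[
OP_E=\Big(O_1+\sum_{k\ge3}T_k\Big)P_E .
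\]
\end{lemma}

\begin{proof}
Let $E_2=E+1$ and $E_{k+1}=E_k-1/\ell_k$, so that $E_k\ge E$ for all $k$. We construct self-adjoint operators $S_k\in\cA_{x,\ell_k}$, $k\ge2$, with
\begin{equation}\label{eq:Sk}
\|S_k\|\le2\ell_k,\qquad\|S_kP_{E_k}\|\le2e^{-\ell_{k-2}},
\end{equation}
starting from $S_2=O_2-O_1$. Given $S_k$, apply Lemma~\ref{lem:key} to $S_k/(2\ell_k)$, with $L=\ell_k$, $\epsilon=e^{-\ell_{k-2}}$, and energy $E_{k+1}$. This gives a projection $Q_k\in\cA_{x,\ell_{k+1}}$. Define
\[
T_{k+1}=S_k-Q_kS_kQ_k,\qquad S_{k+1}=Q_kS_kQ_k+O_{k+1}-O_k .
\]
Then $\|S_{k+1}\|\le3\ell_k+\ell_{k+1}$ and
\[
\|S_{k+1}P_{E_{k+1}}\|\le(2\ell_k+1)e^{-\ell_k}+e^{-\ell_{k-1}},
\]
so (\ref{eq:Sk}) holds for $k+1$. Since $T_{k+1}=S_k(1-Q_k)+(1-Q_k)S_kQ_k$ and $\ell_{k-2}=\ell_{k+1}^{2\eta}$, we also have
\[
\|T_{k+1}\|\le4\ell_k\ell_{k+1}e^{-\ell_{k-2}/4}\le e^{-2\ell_{k+1}^\eta}.
\]
Finally, the definitions give
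\[
O_1+\sum_{k=3}^{n+1}T_k=O_n-Q_nS_nQ_n .
\]
Multiply on the right by $P_E$ and let $n\to\infty$, using $\|Q_nS_nQ_nP_E\|\le2\ell_ne^{-\ell_n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
For each bond $b$ choose a site $x\in b$. We apply Lemma~\ref{lem:iterate} with
\[
O=V_b(r_b),\qquad O_1=U_b(r_b),\qquad O_k=V_b(r_b)\,\ind(|r_b|\le\ell_{k-1}^2)\quad(k\ge2).
\]
For $k\ge2$, condition (\ref{eq:Ok}) follows from (\ref{eq:tail}) and $\|O_k\|\le C\ell_{k-1}^{4m}$. For $k=1$ we have $\|O_1\|\le CE\le\ell_1$. Use Lemma~\ref{lem:moments} at energy $E+1$ with $N=2\ell_0+2$, for which $\lambda\le8C_1\sqrt E$. With $C_2=(8eC_1)^2$ we obtain
\begin{equation}\label{eq:cuterror}
\|(V_b-U_b)(r_b)P_{E+1}\|\le C\rho_b^{(2-N)m_b}\|r_b^{Nm_b}P_{E+1}\|\le CEe^{-N}\le e^{-\ell_0}.
\end{equation}
Let $T_{x,k}$ be the sum of the resulting operators $T_k$ over the at most $2\nu+1$ bonds assigned to $x$.
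\end{proof}

\subsection{Approximation of the Dynamics on One Scale}

The proof of Lemma~\ref{lem:key} requires only a crude light cone, of polynomial shape. We obtain it by the usual truncation. As in \cite{AHLT,LS}, no regularity of the observable is needed as long as only matrix elements are estimated.

\begin{lemma}\label{lem:crude}
Let $L$ be large, $x\in\Lambda$, and $R=L^{4m+2}$. There is a self-adjoint $H^\flat\in\cA_{x,R}$, with $\|H^\flat\|\le R^{\nu+1}$, whose dynamics $\alpha_t$ satisfies
\[
\|P_L(\tau_t(A)-\alpha_t(A))P_L\|\le e^{-L}\|A\|\qquad\text{for all }A\in\cA_{x,L},\ |t|\le L .
\]
\end{lemma}

\begin{proof}
Each term $\Phi$ of $H$ is a polynomial in a single letter $Z$. Put $\Phi^\flat=\Phi\,\ind(|Z|\le L^2)$. Then $\|\Phi^\flat\|\le CL^{4m}$ and, by (\ref{eq:tail}), $\|(\Phi-\Phi^\flat)P_L\|\le Ce^{-3L}$. Let $H^\flat$ be the sum of the $\Phi^\flat$ supported in $Y=\{x\}(R)$.

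Take $\|A\|=1$. Differentiating the matrix elements of $\tau_{t-s}(\alpha_s(A))$ between vectors of $\Ran P_L$, we bound the quantity in question by
\[
L\sup_{|s|\le L}\|P_L[H-H^\flat,\alpha_s(A)]P_L\|,
\]
with the commutator understood as a form. Terms of $H$ supported outside $Y$ do not contribute. Each of the at most $CR^\nu$ other terms can be replaced by $\Phi^\flat$ at a cost of $Ce^{-3L}$. After this, the terms inside $Y$ cancel against $H^\flat$. For a term that crosses the boundary of $Y$, the bound (\ref{eq:LR}) for bounded interactions \cite[Corollary 2.2]{NRSS} gives
\[
\|[\Phi^\flat,\alpha_s(A)]\|\le CL^{4m}\exp\big(CL^{4m+1}-(R-L-1)\big)\le e^{-3L}.
\]
The total is at most $CLR^\nu e^{-3L}\le e^{-L}$.
\end{proof}

In order to take powers, we must remove the projection on the left. We do so by first smoothing the observable.

\begin{lemma}\label{lem:smooth}
There is an integer $a=a(\nu,m)\ge m$ such that, for large $L$ and every $x$, there are self-adjoint $H^\flat,D\in\cA_{x,L^a}$, with $\|H^\flat\|\le L^a$ and $D\ge0$, which have the following property. Let $\alpha_t$ be the dynamics of $H^\flat$. For each self-adjoint $A\in\cA_{x,L}$ with $\|A\|\le1$ there is a self-adjoint $A'\in\cA_{x,L}$ with $\|A'\|\le3$ such that, for all vectors $\phi$ and all $|t|\le L$,
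\begin{align}
|\langle\phi,(A-A')\phi\rangle|&\le\|\phi\|\,\langle\phi,D\phi\rangle^{1/2},\label{eq:s1}\\
\|P_L\,\alpha_t(D)P_L\|&\le e^{-L},\label{eq:s2}\\
\|(\alpha_t(A')-\tau_t(A'))P_L\|&\le e^{-L}.\label{eq:s3}
\end{align}
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_J$ be the letters whose support meets $\{x\}(L)$, so that $J\le CL^\nu$. Put $\theta_1=3L^2$ and $\theta_2=(2J+1)\theta_1$. Let $g$ be the function for which $\int g(s)e^{is\xi}\rd s$ equals $1$ for $|\xi|\le\theta_1$, vanishes for $|\xi|\ge\theta_2$, and is linear in between. Writing $g$ as a combination of two Fej\'er kernels, we see that
\[
\|g\|_1\le\frac{\theta_2+\theta_1}{\theta_2-\theta_1}=1+\frac1J .
\]
Define
\[
A_0=A,\qquad A_i=\int g(s)\,e^{isZ_i}A_{i-1}e^{-isZ_i}\,\rd s,\qquad A'=A_J .
\]
Each $e^{isZ_i}$ is a product of single-site unitaries. Hence the $A_i$ are self-adjoint elements of $\cA_{x,L}$, of norm at most $(1+1/J)^J\le3$.

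By the Weyl relations, the automorphism groups generated by different letters commute. Therefore, for each $i$, the function $s\mapsto e^{isZ_i}A'e^{-isZ_i}$ has Fourier transform supported in $[-\theta_2,\theta_2]$, and the same is true for the iterated commutators of $A'$. By Bernstein's inequality, each commutator with a letter costs a factor of at most $\theta_2$. Thus $A'/3$ is $L_1$-smooth, where $L_1=L^{\nu+3}$. Let $L_2=L_1^{2m+2}$, and take $H^\flat$ from Lemma~\ref{lem:crude} at scale $L_2$. This determines $a$.

Let $\chi_i=\ind(|Z_i|\le L^2)$. The function $s\mapsto\chi_ie^{isZ_i}A_{i-1}e^{-isZ_i}\chi_i$ has frequencies in $[-2L^2,2L^2]$, so $\chi_i(A_i-A_{i-1})\chi_i=0$. It follows that
\[
|\langle\phi,(A_i-A_{i-1})\phi\rangle|\le12\|\phi\|\,\|(1-\chi_i)\phi\| .
\]
Summing over $i$ gives (\ref{eq:s1}) with $D=144J\sum_i(1-\chi_i)$. By (\ref{eq:tail}) and Lemma~\ref{lem:crude}, the left side of (\ref{eq:s2}) is at most $144J^2(e^{-6L}+e^{-L_2})$, which proves (\ref{eq:s2}).

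For (\ref{eq:s3}), let $\psi\in\Ran P_L$ be a unit vector and $\phi=\tau_t(A')\psi$. Lemma~\ref{lem:leak} gives $\|(1-P_{L_2})\phi\|\le3e^{-L_1}$. Applying Lemma~\ref{lem:crude} to $(A')^2$ and to $A'$, we find
\[
\|\alpha_t(A')\psi\|^2=\|\phi\|^2+O(e^{-L_1}),\qquad\langle\phi,\alpha_t(A')\psi\rangle=\|\phi\|^2+O(e^{-L_1}).
\]
Hence $\|\alpha_t(A')\psi-\phi\|^2\le Ce^{-L_1}\le e^{-2L}$.
\end{proof}

\subsection{Amplification. Proof of Lemma~\ref{lem:key}}\label{sec:key}

For $h\in L^1(\bR)$ write $A_h=\int h(t)\tau_t(A)\,\rd t$. If the Fourier transform of $h$ is supported in $[-\delta,\delta]$, the spectral theorem gives
\begin{equation}\label{eq:transfer}
A_hP_E=P_{E+\delta}A_hP_E .
\end{equation}
Such averages are a standard tool in quantum field theory and for gapped spin systems; see, e.g., \cite{Bu,Ki}. We use them as follows. A long time average of $S^2$ hardly changes the energy, so the smallness of $S$ can be exploited once in each factor of a high power of this average. Large values of the average are therefore extremely improbable at low energy. On the other hand, by positivity, $S$ is small wherever the average is small.

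Fix $h_0\ge0$ with integral one and Fourier transform supported in $[-1,1]$, such that $h_0(t)\le Ce^{-|t|^{1/2}}$ and $\min_{[0,1]}h_0>0$. One can take a multiple of $k^2$, where $\hat k$ is an even, non-negative Gevrey bump function of order less than $2$, supported in $[-1/2,1/2]$. Put $h(t)=L^{-2}h_0(t/L^2)$ and $\sigma=8a$. We may assume $\epsilon\le1/30$, since otherwise $Q=0$ works.

Apply Lemma~\ref{lem:smooth} at scale $L^8$ to $A=S^2$. With the resulting $\alpha_t$, $D$, and $A'$, define
\[
\cM(B)=\int_{|t|\le L^8}h(t)\,\alpha_t(B)\,\rd t,\qquad G=\cM(A'),\qquad\bar G=(A')_h .
\]
The map $\cM$ preserves positivity, leaves $\cA_{x,L^\sigma}$ invariant, and satisfies $\cM(1)\le1$.

\medskip
\noindent\emph{Step 1: Powers of $G$.} Write $P=P_{E+1/L}$. By (\ref{eq:s1}) and (\ref{eq:s2}),
\[
\|P\bar GP\|\le\|PA'P\|\le\epsilon^2+e^{-L^8/2}\le2\epsilon^2 .
\]
By (\ref{eq:transfer}), $\bar G$ raises the energy by at most $L^{-2}$. Hence $\bar G^jP_E=(P\bar GP)^jP_E$ for $j\le L$. Moreover, (\ref{eq:s3}) and the decay of $h_0$ give $\|(G-\bar G)P\|\le e^{-L^3/2}$. From the identity
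\[
G^L-\bar G^L=\sum_{j=0}^{L-1}G^{L-1-j}(G-\bar G)\bar G^j
\]
and $\epsilon\ge e^{-L}$, we conclude that
\begin{equation}\label{eq:power}
\|G^LP_E\|\le(2\epsilon^2)^L+L\,3^Le^{-L^3/2}\le(3\epsilon^2)^L .
\end{equation}

\noindent\emph{Step 2: The projection.} Let
\[
F=(G/\epsilon)^{2L}+\epsilon^{-2}\cM(D)\ge0,\qquad Q=\ind(F>1)\in\cA_{x,L^\sigma}.
\]
Since $Q\le F$, the bounds (\ref{eq:power}) and (\ref{eq:s2}) yield
\[
\|QP_E\|^2\le\|P_EFP_E\|\le(3\epsilon)^{2L}+e^{2L-L^8}\le e^{-2L}.
\]

\noindent\emph{Step 3: The norm bound.} By (\ref{eq:s1}) we have $A\le A'+\epsilon+D/\epsilon$. Since $y\le1+y^{2L}$ for all real $y$, this implies
\[
\cM(A)\le G+\epsilon+\cM(D)/\epsilon\le\epsilon(2+F).
\]
Next, $A\ge0$ and $\|\alpha_t(A)-A\|\le2|t|L^\sigma$. For $0<s\le1$ we therefore have
\[
A\le\frac1s\int_0^s\alpha_t(A)\,\rd t+sL^\sigma\le\frac{CL^2}{s}\,\cM(A)+sL^\sigma .
\]
Take $s=\sqrt\epsilon$ and compress to the range of $1-Q$, where $F\le1$. The result is
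\[
\|S(1-Q)\|^2=\|(1-Q)A(1-Q)\|\le(CL^2+L^\sigma)\sqrt\epsilon\le L^{2\sigma}\sqrt\epsilon .
\]
This proves Lemma~\ref{lem:key}. \qed

\section{Lieb-Robinson Estimates for the Reduced Hamiltonian}\label{sec:cone}

We now prove Proposition~\ref{prop:cone}. Applying the general theorem for bounded interactions to (\ref{eq:Htilde}) would give neither a linear cone nor the velocity (\ref{eq:v}). We therefore treat $H^\cut$ first and then add the terms $T_{x,k}$ one scale at a time, as is done for power-law interactions in \cite{KS1,Tr}.

For a bounded operator $A$ let
\[
\delta_z(A)=\sup\{\|[A,B]\|:B\in\cA_{\{z\}},\ \|B\|\le1\}.
\]
Let ${\mathbb E}_z$ be the partial expectation in a fixed normal state at the site $z$. By \cite{NSW}, $\|A-{\mathbb E}_z(A)\|\le2\delta_z(A)$. The maps ${\mathbb E}_z$ are commuting contractions, so $\Pi_Y=\prod_{z\notin Y}{\mathbb E}_z$ is a contraction onto $\cA_Y$, and
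\begin{equation}\label{eq:NSW}
\|A-\Pi_Y(A)\|\le2\sum_{z\notin Y}\delta_z(A),\qquad\|[A,B]\|\le4\|B\|\sum_{z\in Y}\delta_z(A)\quad\text{for }B\in\cA_Y .
\end{equation}

\subsection{The Cutoff Dynamics}

Write $U_b(r)=\int\widehat U_b(\xi)e^{i\xi r}\rd\xi$. By scaling,
\begin{equation}\label{eq:fourier}
\int|\xi|^j|\widehat U_b(\xi)|\,\rd\xi\le C\rho_b^{2m_b-j},\qquad0\le j\le3 .
\end{equation}
For $j=2$ this is the quantity $\kappa_V$ of \cite{NRSS}, and it is at most $CE^{1-1/m}$. Because Newton's equations are of second order, only its square root enters the velocity, as in the classical estimates of \cite{MPPT,BCDM}. We denote the Schwartz space by $\cS$.

\begin{lemma}\label{lem:cutLR}
Let $\tau_t^\cut$ be the dynamics of $H^\cut$. There is $v_0=CE^{(m-1)/(2m)}\ge1$ such that the following holds.

\noindent i) If $B\in\cA_{y,1}$ preserves $\cS$ and $\|[q_z,B]\|,\|[p_z,B]\|\le1$ for all $z$, then
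\[
\|[\tau_t^\cut(q_z),B]\|\le Ce^{v_0|t|-d(z,y)}.
\]
ii) If $A\in\cA_{\{x\}}$ and $\|A\|\le1$, then $\delta_y(\tau_t^\cut(A))\le CE^2e^{(v_0+1)|t|-d(x,y)}$.
\end{lemma}

\begin{proof}
We take $t\ge0$; negative times are treated in the same way.

i) The group $e^{itH^\cut}$ preserves $\cS$. With $U=\sum_bU_b(r_b)$, we have on $\cS$
\[
\tau_t^\cut(q_z)=q_z+2tp_z-2\int_0^t(t-s)\,\tau_s^\cut(\partial_zU)\,\rd s .
\]
The integral is a bounded operator, so $n(t)=\max_ze^{d(z,y)}\|[\tau_t^\cut(q_z),B]\|$ is locally bounded. Using $\|[e^{i\xi Z},B]\|\le|\xi|\,\|[Z,B]\|$ for $Z=\tau_s^\cut(r_b)$, together with (\ref{eq:fourier}), we get
\[
n(t)\le e(1+2t)+v_0^2\int_0^t(t-s)\,n(s)\,\rd s .
\]
Iteration gives $n(t)\le e(\cosh v_0t+2v_0^{-1}\sinh v_0t)$.

ii) We may assume $d(x,y)\ge2$. The basic inequality in the proof of \cite[Theorem 2.1]{NRSS} states that, for $A\in\cA_{\{x\}}$ and bounded $B$ supported away from $x$,
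\[
\|[\tau_t^\cut(A),B]\|\le2\|A\|\sum_{b\ni x}\int_0^t\|[\tau_s^\cut(U_b(r_b)),B]\|\,\rd s .
\]
Apply it once to $A$ and once, with time reversed, to $B\in\cA_{\{y\}}$. This gives
\[
\delta_y(\tau_t^\cut(A))\le Ct^2\max_{b\ni x,\ b'\ni y}\ \sup_{|s|\le t}\|[\tau_s^\cut(U_b(r_b)),U_{b'}(r_{b'})]\| .
\]
By i) and (\ref{eq:fourier}) with $j=1$, the right side is at most $Ct^2E^2e^{v_0t-d(x,y)}$.
\end{proof}

\subsection{Induction over Scales. Proof of Proposition~\ref{prop:cone}}

For $k\ge2$ let $\tau_t^k$ be the dynamics of $H^\cut+\sum_{j=3}^k\sum_zT_{z,j}$, and put
\[
\Delta_k(t;x,y)=\sup\{\delta_y(\tau_t^k(A)):A\in\cA_{\{x\}},\ \|A\|\le1\}\le2 .
\]
Let $\xi_2=1$, $v_2=v_0+1$, and $\Gamma_2=CE^2\ge2$. For $k\ge3$ let $\xi_k=\ell_k$, $v_k=v_{k-1}+1/\ell_k$, and $\Gamma_k=2\Gamma_{k-1}$. We claim that
\begin{equation}\label{eq:induction}
\Delta_k(t;x,y)\le\Gamma_k\,e^{(v_k|t|-d(x,y))/\xi_k}.
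\end{equation}
For $k=2$ this is Lemma~\ref{lem:cutLR}. Let $k\ge3$, assume the claim for $k-1$, and abbreviate
\[
\ell=\ell_k,\qquad v=v_{k-1},\qquad\Gamma=\Gamma_{k-1},\qquad T=\sum_zT_{z,k}.
\]
For large $E$, each of $v$, $\Gamma$, and $3\xi_{k-1}$ is at most $\ell$. Fix $x$, consider $t\ge0$ (the other sign is analogous), and let
\[
n_*=\sup_{s\ge0}\max_z\,e^{(d(x,z)-v_ks)/\ell}\Delta_k(s;x,z).
\]
This number is finite because $\Lambda$ is finite. For $A\in\cA_{\{x\}}$ and $B\in\cA_{\{y\}}$ of norm one, Duhamel's formula for $\tau_{-t}^k(B)$ gives
\begin{equation}\label{eq:duhamel}
\|[\tau_t^k(A),B]\|\le\Delta_{k-1}(t;x,y)+\int_0^t\big\|\big[\tau_{t-u}^k(A),[T,\tau_{-u}^{k-1}(B)]\big]\big\|\,\rd u .
\end{equation}
The first term is at most $\Gamma e^{(vt-d(x,y))/\ell}$. This follows from the induction hypothesis if $d(x,y)\ge vt$, and from $\Delta_{k-1}\le2$ otherwise.

For the integrand, let $R_j=vu+j\ell$, $j\ge0$. By (\ref{eq:NSW}) and the induction hypothesis,
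\[
\big\|(1-\Pi_{\{y\}(R_j)})\tau_{-u}^{k-1}(B)\big\|\le2\Gamma\sum_{i\ge j}(2R_{i+1}+1)^\nu e^{-3i}\le C\ell^{\nu+1}(1+u)^\nu e^{-2j}.
\]
Taking successive differences, we can write
\[
\tau_{-u}^{k-1}(B)=\sum_{j\ge0}B_j,\qquad B_j\in\cA_{y,R_j},\qquad\|B_j\|\le C\ell^{\nu+1}(1+u)^\nu e^{-2j}.
\]
The commutator $[T,B_j]$ lies in $\cA_{y,R_{j+2}}$ and has norm at most $CR_{j+1}^\nu e^{-\ell^\eta}\|B_j\|$. By (\ref{eq:NSW}), the integrand in (\ref{eq:duhamel}) is therefore at most
\[
Ce^{-\ell^\eta}\sum_{j\ge0}R_{j+2}^{2\nu}\|B_j\|\,n_*\,e^{(v_k(t-u)+R_{j+2}-d(x,y))/\ell},
\]
which in turn is at most
\[
Ce^{-\ell^\eta}\ell^{3\nu+1}(1+u)^{3\nu}e^{-u/\ell^2}\,n_*\,e^{(v_kt-d(x,y))/\ell}.
\]
Integrating over $u$ and taking suprema, we find
\[
n_*\le\Gamma+C\ell^{9\nu+3}e^{-\ell^\eta}n_*\le\Gamma+\tfrac12n_* .
\]
Hence $n_*\le2\Gamma$, which proves (\ref{eq:induction}).

All the velocities $v_k$ are at most $v_0+2$. Choose the constant in (\ref{eq:v}) so that $v(E)\ge2(v_0+2)$, and suppose that $d=d(x,y)\ge\max(1,v(E)|t|)$. Let $k\ge2$ be the largest index with $\xi_k\le\sqrt d$. Then $\Gamma_k\le CE^2d$ and, for $|s|\le|t|$,
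\[
\Delta_k(t;x,y)\le\Gamma_ke^{-\sqrt d/2},\qquad\sum_z\Delta_k(s;x,z)\le C\Gamma_kd^\nu .
\]
For $A\in\cA_{\{x\}}$ of norm one, Duhamel's formula and (\ref{eq:NSW}) bound the effect of the remaining scales:
\[
\|\widetilde\tau_t(A)-\tau_t^k(A)\|\le|t|\sup_{|s|\le|t|}\sum_{j>k}\sum_z\|[T_{z,j},\tau_s^k(A)]\|\le C\Gamma_kd^{\nu+1}\sum_{j>k}\ell_j^\nu e^{-\ell_j^\eta}.
\]
Since $\ell_{k+1}>\sqrt d$, we conclude that $\delta_y(\widetilde\tau_t(A))\le CE^2\exp(-d^{\eta/3})$.

Now let $A\in\cA_X$ and $d(X,y)\ge\max(1,v(E)|t|)$. Applying (\ref{eq:NSW}) to $\widetilde\tau_{-t}(B)$ with $B\in\cA_{\{y\}}$, we get
\[
\delta_y(\widetilde\tau_t(A))\le CE^2\|A\|\sum_{x\in X}\exp\big(-d(x,y)^{\eta/3}\big).
\]
Insert this in (\ref{eq:NSW}) and sum over $y$. This gives (\ref{eq:comm}), which is trivial when $d(X,Y)=0$, and also the second inequality of (\ref{eq:approx}) with $A_R=\Pi_{X(R)}(\widetilde\tau_t(A))$. \qed

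\section{Optimality of the Velocity}\label{sec:sharp}

In this section we show that the power of $E$ in (\ref{eq:v}) cannot be lowered, even at the expense of a larger polynomial prefactor or a smaller $\zeta$. Consider the FPUT chain on $\{-n,\dots,n\}$, with $r_b=q_{x+1}-q_x$ and $V_b=V$, where $V$ is any real polynomial of degree $2m\ge4$ with positive leading coefficient.

\begin{theorem}\label{thm:sharp}
Let $0\le\beta<(m-1)/(2m)$ and $C',\zeta'>0$. There exist $n$, $E\ge1$, $t>0$, $R\ge C'E^\beta t$, a site $x$, and $A\in\cA_{\{x\}}$ with $\|A\|\le1$, such that
\[
\|P_E(\tau_t(A)-A_R)P_E\|>C'E^{C'}e^{-R^{\zeta'}}
\]
for all $A_R\in\cA_{x,R}$ with $\|A_R\|\le1$.
\end{theorem}

\begin{proof}
We send a sound wave through a stretched chain and linearize around the stretched configuration, in the spirit of \cite{He}. Fix an integer $j\ge4$ with $j(m-1-2m\beta)\ge1$. We let $n\to\infty$, with
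\[
s=n^j,\qquad E=n^{3/2}s^{2m},\qquad\kappa=\tfrac12V''(s),\qquad d=\lfloor n^{1/8}\rfloor,\qquad t=\frac d{2\sqrt\kappa}.
\]
Note that $\kappa$ is of order $s^{2m-2}$. Introduce the canonical variables $y_x=\kappa^{1/4}(q_x-sx)$ and $\pi_x=\kappa^{-1/4}p_x$. Let $\psi_0$ be the normalized Gaussian proportional to $\prod_xe^{-y_x^2/2}$, let $\psi_1=e^{iy_0}\psi_0$, and let $A=\sin\pi_d$.

Consider first the harmonic Hamiltonian
\[
H^h=\sum_xp_x^2+\kappa\sum_b(r_b-s)^2=\sqrt\kappa\,(\pi\cdot\pi+y\cdot\Theta^2y),
\]
where $\Theta\ge0$ and $\Theta^2$ is the graph Laplacian of the interval, so that $\|\Theta\|\le2$. At time $u/\sqrt\kappa$, its Heisenberg evolution is
\[
\pi\mapsto\cos(2u\Theta)\pi-\sin(2u\Theta)\Theta y,\qquad\Theta y\mapsto\cos(2u\Theta)\Theta y+\sin(2u\Theta)\pi .
\]
The discrete gradient is $\Theta$ followed by a partial isometry. Hence, in both evolved states, each $\pi_x$ and each $y_{x+1}-y_x$ is Gaussian, with mean and variance bounded uniformly in $n$ and in time.

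At time $t$ the mean of $\pi_d$ is $0$ for $\psi_0$, and it is the matrix element $\cos(d\Theta)(d,0)$ for $\psi_1$. On $\bZ$ this matrix element is the Bessel function $J_{2d}(2d)$, which is asymptotic to a positive multiple of $d^{-1/3}$. Comparing power series, we see that the finite interval changes it by at most $2\sum_{i\ge n}(2d)^{2i}/(2i)!$. Under $H^h$, the two expectations of $A$ at time $t$ therefore differ by at least $cn^{-1/24}$, with $c>0$.

We pass from $H$ to $H^h$ in three steps.

First, $\langle\psi_i,K\psi_i\rangle\le Cns^{2m}$, so $\|(1-P_E)\psi_i\|\le Cn^{-1/4}$. Together with (\ref{eq:cuterror}) and Duhamel's formula, this gives
\[
\|(e^{-itH}-e^{-itH^\cut})\psi_i\|\le Cn^{-1/4}.
\]

Second, we hold the ends of the chain by passing to $H'=H^\cut-V'(s)(q_n-q_{-n})$. By Duhamel's formula on $\cS$ and Lemma~\ref{lem:cutLR}~i), this changes the evolution of $A$ by at most $C|V'(s)|\,t\,e^{v_0t-(n-d)}$ in norm. Since $v_0t\le Cn^{3/4}d\le Cn^{7/8}$, this error is exponentially small in $n$.

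Third, $U_b=V$ near $s$, and $q_n-q_{-n}=\sum_br_b$. Up to a constant, $H'-H^h$ is thus a sum of $2n$ Taylor remainders. By (\ref{eq:fourier}), each is bounded by $Cn^{3/2}s^{2m-3}|r_b-s|^3$. We apply Duhamel's formula along the Gaussian states generated by $H^h$. Up to a phase, the evolutions of $\psi_i$ under $H'$ and $H^h$ differ in norm by at most
\[
Ct\,n^{5/2}s^{2m-3}\kappa^{-3/4}\le Cn^3/s\le C/n .
\]

Altogether,
\[
|\langle\psi_1,\tau_t(A)\psi_1\rangle-\langle\psi_0,\tau_t(A)\psi_0\rangle|\ge cn^{-1/24}-Cn^{-1/4}.
\]
Take $x=d$ and $R=d-1$. Every $A_R\in\cA_{x,R}$ commutes with $e^{iy_0}$ and so has the same expectation in $\psi_0$ and $\psi_1$. If $\|A_R\|\le1$, it follows that
\[
2\|P_E(\tau_t(A)-A_R)P_E\|\ge cn^{-1/24}-Cn^{-1/4}.
\]
On the other hand, $E^{C'}e^{-R^{\zeta'}}$ decays faster than any power of $n$, and
\[
E^\beta t/R\le Cn^{3/4}s^{2m\beta-(m-1)}\le Cn^{-1/4}.
\]
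Any sufficiently large $n$ will do.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Observables with Bounded Energy Transfer}\label{sec:other}

A measurement with finite bandwidth is described by an observable $A_h$ as in (\ref{eq:transfer}). Lemma~\ref{lem:iterate} applies to such observables as well as to the interaction terms. This gives a commutator bound for the original dynamics with a single velocity and with no regularity assumption on $A$ and $B$.

\begin{theorem}\label{thm:band}
Let $E,n\ge1$. Let $h$ be a real function with $|h(t)|\le ne^{-|t|^{1/2}}$ and with Fourier transform supported in $[-E,E]$. If $A\in\cA_{x,n}$, $B\in\cA_{y,n}$, and $d(x,y)\ge2v(3E)|t|$, then
\[
\|[\tau_t(A_h),B_h]\,P_E\|\le C_{n,E}\,\|A\|\|B\|\,e^{-d(x,y)^{\zeta/2}}.
\]
\end{theorem}

\begin{proof}
We may take $A$ and $B$ self-adjoint and of norm one. Choose $\ell_0$ large, depending on $n$ and $E$. For $k\ge1$, apply Lemma~\ref{lem:smooth} to $A$ at scale $L=\ell_{k-1}^3$, and put
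\[
O_k=\int_{|t|\le L}h(t)\,\alpha_t(A')\,\rd t\in\cA_{x,\ell_k}.
\]
By (\ref{eq:transfer}), (\ref{eq:s1}), and (\ref{eq:s2}),
\[
\|(A-A')_hP_{2E+1}\|\le\|h\|_1\|P_L(A-A')P_L\|\le\|h\|_1e^{-L/2}.
\]
With (\ref{eq:s3}) and the decay of $h$, this gives $\|(A_h-O_k)P_{2E+1}\|\le e^{-\ell_{k-1}}$. Lemma~\ref{lem:iterate} now provides $\widetilde A=O_1+\sum_kT_k$ with $\widetilde AP_{2E}=A_hP_{2E}$. Define $\widetilde B$ in the same way, and take $\widetilde H$ at energy $3E$. By (\ref{eq:exact}) and (\ref{eq:transfer}),
\[
[\tau_t(A_h),B_h]P_E=[\widetilde\tau_t(\widetilde A),\widetilde B]P_E .
\]
We may assume $d=d(x,y)\ge4\ell_1$. Dropping the terms with $\ell_k>d/4$ from $\widetilde A$ and $\widetilde B$ costs at most $C_{n,E}\,e^{-(d/4)^\eta}$. The remaining operators have supports of size at most $Cd^\nu$, at distance at least $d/2$ from each other, and (\ref{eq:comm}) applies.
\end{proof}

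\subsection{Decay of Correlations}

For spin systems, a finite velocity implies that a gap $\gamma$ produces a correlation length of order at most $1/\gamma$ \cite{NS,HK}. The method of those papers gives the same length scale here, without logarithmic corrections.

\begin{theorem}
Suppose that $H$ satisfies (A1) and (A2) and has a unique ground state $\Omega$, with a spectral gap of at least $\gamma\in(0,1]$. Then, for $f,g$ as in Corollary~\ref{cor:weyl}, the ground state expectations satisfy
\[
|\langle W(f)W(g)\rangle-\langle W(f)\rangle\langle W(g)\rangle|\le C_n\exp\big[-(\gamma\,d(X,Y))^{\theta/3}\big].
\]
\end{theorem}

\begin{proof}
Let $d=d(X,Y)$. We may assume $u=\gamma d\ge1$. Write
\[
F(t)=\langle[\tau_t(W(f)),W(g)]\rangle=\int e^{-it\omega}\rd\mu_1(\omega)-\int e^{it\omega}\rd\mu_2(\omega).
\]
Here $\mu_1,\mu_2$ are complex measures on $[\gamma,\infty)$ of total variation at most one. The total mass of each is the truncated correlation $c$ that we want to bound. For $T=u^{1/4}/\gamma$,
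\[
\int e^{-t^2/T^2}F(t)\,\frac{\rd t}t=-i\pi\int\operatorname{erf}(\omega T/2)\,\rd(\mu_1+\mu_2)(\omega)=-2\pi ic+O(e^{-\sqrt u/4}).
\]
Lemma~\ref{lem:moments} gives $\|KW(\pm g)\Omega\|\le C_n$. Since $F(0)=0$, it follows that $|F(t)|\le C_n|t|$. For $|t|\le1$ we use the geometric mean of this bound and Corollary~\ref{cor:weyl}, and for $1\le|t|\le d/\sqrt u$ the corollary alone. These two regions contribute at most
\[
C_n\Big(e^{-(d/2)^\theta/2}+\int_{\sqrt u/2}^\infty e^{-z^\theta}\frac{\rd z}z\Big).
\]
For $|t|\ge d/\sqrt u=Tu^{1/4}$, the Gaussian factor gives a contribution of at most $Ce^{-\sqrt u}$.
\end{proof}

\subsection{Limitations}

Our bounds concern finite excitation energy. They do not cover positive temperature, where fast excitations are present throughout the lattice. Whether FPUT lattices have a strictly linear light cone in that regime is left open here; for the classical version of the question see \cite{BM}.

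The decay outside the cone is only stretched exponential, with a small exponent that we have not optimized. Theorem~\ref{thm:sharp} concerns bounds that are uniform in $E$ up to polynomial factors, and it does not identify the asymptotic speed at a fixed energy. Finally, $\widetilde H$ reproduces $H$ on $\Ran P_E$, but we do not claim that it has no other low-lying states.

\end{document}
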